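\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On the low-dimensional solids in a magnetic field\\ and their melting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arbitrarily weak uniform magnetic field gives true positional long-range
order to the ground state of a chain of charged atoms with short-range forces.
This is proved for general anharmonic forces in the presence of arbitrarily
small random bond stresses, and for two classes of periodic chains. The order
is lost at zero field and at any positive temperature. In two dimensions no
field is needed.
\end{abstract}

Consider a chain of $N$ atoms of mass $M$ and charge $q$, laid along the
$x$-axis with spacing $a$, in a uniform magnetic field $B$ along the $z$-axis.
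The displacements $u_j=(x_j,y_j,z_j)$ obey cyclic boundary conditions; for
planar motion $z_j$ is omitted. The Coulomb forces are taken to be screened,
and the potential energy $U$ depends only on the differences
$b_j=u_{j+1}-u_j$. We write $\omega_0=qB/2M\ge0$ for the Larmor frequency and
$Ju=e_z\times u$, and we set $\hbar=M=k_B=1$. In a suitable gauge the
hamiltonian is
\begin{equation}\label{H}
H=\frac12\sum_j v_j^2+U\ ,\qquad v_j=p_j-\omega_0Ju_j\ .
\end{equation}
It commutes with the sum of the pseudo-momenta $P_j=p_j+\omega_0Ju_j$, which
generates the rigid translations of the chain. The centre of mass separates.
For $\omega_0>0$ it can be localized within $(N\omega_0)^{-1/2}$ of any point
of the $xy$-plane at no cost in energy. We discard it and work on the space $X$
of displacements with $\sum_ju_j=0$.

Expanding the square in (\ref{H}) gives Larmor's identity
\begin{equation}\label{larmor}
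H={\cal H}-\omega_0L\ ,\qquad
{\cal H}=\frac12\sum_j\left[p_j^2+\omega_0^2(x_j^2+y_j^2)\right]+U\ ,
\end{equation}
with $L=\sum_jJu_j\cdot p_j$. For harmonic springs, $U=\frac12K\sum_jb_j^2$,
the phonons in the $xy$-plane have the frequencies $\Omega_k\pm\omega_0$, where
\[
\Omega_k^2=\omega_0^2+K\lambda_k\ ,\qquad \lambda_k=2(1-\cos k)\ ,\qquad
k\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]\ .
\]
The lower branch is gapless. Yet the vacuum is that of ${\cal H}$, and
\begin{equation}\label{D}
\langle x_j^2\rangle=\frac1N\sum_{k\ne0}\frac1{2\Omega_k}\le
D(\omega_0)=\int_0^\pi\frac{dk}{2\pi\Omega_k}
\simeq\frac1{2\pi\sqrt K}\ln\frac{8\sqrt K}{\omega_0}\ ,
\end{equation}
the last form holding for weak fields. At $\omega_0=0$ this is the zero-point
version of the divergence of Peierls and Landau.\cite{PL}
Apostol\cite{Apostol} removed it by prescribing the mean square displacement.
This leads to ${\cal H}$, with $\omega_0^2$ as a Lagrange multiplier. But
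${\cal H}$ ties each atom to a point of space, so its order is imposed from
outside. The hamiltonian $H$ has the same cut-off and is translation invariant.

\medskip

The question is whether the order survives anharmonicity. The quadratic
dispersion of a charged lattice in a field is
known.\cite{WB}$^{,}$\cite{TSS} Watanabe and Murayama\cite{WM} have argued, by
effective field theory, that Goldstone modes of this kind allow symmetry
breaking in one dimension; the general case where they interact with a sound
mode is listed as open in Ref.~\cite{Naegels}. To our knowledge, the existing
proofs of positional order in anharmonic chains require long-range forces, such
as the one-dimensional Coulomb force.\cite{Coulomb} With short-range forces,
broken continuous symmetries in one dimension have been established for magnets
with a conserved order parameter and for frustration-free
hamiltonians.\cite{WKL} There is also evidence for them at special critical
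points.\cite{critical}

Our main result, statement (A) below, is that the chain (\ref{H}) is ordered for
general forces of finite range, in any non-zero field, once the bonds carry
arbitrarily small random stresses. It requires no convexity, no tuning and no
weakness of the anharmonicity, and the coupling to the sound mode polarized
along the field is arbitrary. Statements (B) and (C) give Bragg peaks, with the
bound (\ref{D}), for two classes of anharmonic chains without randomness.
Statement (D) is the converse and describes the melting, and (E) treats two
dimensions.

\medskip

Let the potential energy be
\begin{equation}\label{U}
U=\sum_jV_j-\sum_jh_j\cdot b_j\ ,\qquad V_j=V(b_j,\dots,b_{j+r-1})\ ,
\end{equation}
with a fixed range $r$. We assume that $V$ is smooth, that it and its
derivatives grow at most polynomially, and that for some $\kappa,\alpha>0$
\begin{equation}\label{hyp}
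V_j\ge\kappa b_j^2\ ,\qquad \|V''\|\le\alpha(1+V)\ ,
\end{equation}
where $V''$ is the Hessian matrix. Up to an additive constant, this admits
every non-constant polynomial with a positive definite leading part, plus any
trigonometric polynomial. There may be several wells and several-body forces.

The components of the stresses $h_j$ are independent random variables. Their
common density $\rho$ is continuously differentiable, vanishes outside an
interval $[-\epsilon,\epsilon]$ with $\epsilon\le1$, and has a finite Fisher
information $I=\int\rho'^2/\rho$. For example,
$\rho=\epsilon^{-1}\cos^2(\pi h/2\epsilon)$ has $I=\pi^2/\epsilon^2$. In all
cases $I\ge1$, by the Cram\'er--Rao inequality. The stresses are internal
forces, so $U$ remains invariant under rigid translations.

We denote by $\langle\ \rangle$ and $\Var$ the mean and the variance in the
Gibbs state at fixed stresses, and by $\E$ the average over the stresses. The
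letters $C$ and $c$ stand for positive constants which depend only on $V$ and
on upper bounds for $\omega_0$ and the temperature $T$. Since $U$ is smooth and
confining on $X$, the operator $e^{-H/T}$ has a finite trace and the
eigenfunctions are Schwartz functions; this justifies the commutators below.
We calculate at $T>0$, and the ground state is the limit $T\to0$ at fixed $N$.

\medskip

We first bound the energy. Let $Q=\frac12\sum_jv_j^2+\sum_jV_j$. By (\ref{hyp})
we have $H\ge Q/2-CN$. The trial function $\exp(-\sum_ju_j^2/2)$ has energy at
most $CN$, so the Gibbs variational principle gives
$\langle H\rangle-T{\cal S}\le CN$, where ${\cal S}$ is the entropy. The same
principle gives
\[
\tfrac14\langle Q\rangle-T{\cal S}\ge-T\ln\Tr e^{-Q/4T}\ge-CN\ .
\]
For the last step, $Q$ is bounded below by the harmonic hamiltonian with
$K=2\kappa$. Its frequencies exceed $c\lambda_k$, and
$\sum_{k\ne0}|\ln\lambda_k|\le CN$. Combining the three inequalities,
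\begin{equation}\label{energy}
\langle Q\rangle\le CN
\end{equation}
for all values of the stresses. This bound also allows the limit $T\to0$ to be
taken under $\E$ in the variances below.

For $f\in X$ we write $u_f=\sum_jf_j\cdot u_j$, and similarly $v_f$ and $P_f$;
$\partial_f$ is the derivative in the direction $f$. The average
$\E\langle V_j\rangle$ does not depend on $j$, so it is bounded by
(\ref{energy}). Then (\ref{hyp}) gives
\begin{equation}\label{K1}
\E\,|\langle\partial_f^2U\rangle|\le K_1\sum_j(f_{j+1}-f_j)^2\ ,
\end{equation}
where $K_1$ is a constant of the same kind as $C$. We shall use the orthonormal
basis of $X$ formed by the real sine and cosine waves polarized along the axes,
and call its elements waves. A wave $f$ of wavenumber $k$ satisfies
\begin{equation}\label{wave}
\sum_j(f_{j+1}-f_j)\cdot b_j=\lambda_ku_f\ ,\qquad
\sum_j(f_{j+1}-f_j)^2=\lambda_k\ .
\end{equation}
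Its static strain $s_f\ge0$, defined by
$s_f^2=\lambda_k\E\langle u_f\rangle^2$, obeys
\begin{equation}\label{s}
\sum_fs_f^2=\E\sum_j\langle b_j\rangle^2\le CN\ .
\end{equation}

\medskip

Next we need some sum rules. Let $A$ be hermitian and linear in the $u_j$ and
$p_j$. Let $A_{mn}$ be the matrix elements of $A-\langle A\rangle$ between
eigenstates with energies $E_m,E_n$ and Gibbs weights $w_m,w_n$. The static
susceptibility and the double commutator are
\begin{align}
\chi(A)&=\frac d{dt}\langle A\rangle_{H-tA}\Big|_{t=0}
=\sum_{m,n}\frac{w_n-w_m}{E_m-E_n}\,|A_{mn}|^2\ ,\label{chi}\\
\Gamma(A)&=\langle[A,[H,A]]\rangle
=\sum_{m,n}(w_n-w_m)(E_m-E_n)\,|A_{mn}|^2\ ,
\end{align}
where the quotient means $w_n/T$ if $E_m=E_n$. Both are non-negative quadratic
forms in $A$. With $\omega=E_m-E_n$ we have
\[
\frac{w_m+w_n}2=\frac{w_n-w_m}{\omega}\cdot\frac\omega2\coth\frac\omega{2T}
\le\frac{w_n-w_m}{\omega}\Big(T+\frac{|\omega|}2\Big)\ .
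\]
Multiplying by $|A_{mn}|^2$, summing, and using the Schwarz inequality, we
obtain a familiar form of the Falk--Bruch inequality,\cite{FB}
\begin{equation}\label{FB}
\Var A\le T\chi(A)+\tfrac12\sqrt{\chi(A)\,\Gamma(A)}\ .
\end{equation}
By the Schwarz inequality again, (\ref{FB}) remains true when $\Var$, $\chi$
and $\Gamma$ are each averaged over the stresses.

The commutators $[u_f,v_g]=if\cdot g$, $[v_f,v_g]=2i\omega_0Jf\cdot g$ and
$[P_f,v_g]=0$ give
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma(u_f)=|f|^2\ ,\qquad \Gamma(P_f)=\langle\partial_f^2U\rangle\ ,\\
\Gamma(v_f)=4\omega_0^2|Jf|^2+\langle\partial_f^2U\rangle\ .
\end{gathered}
\end{equation}
Moreover $e^{itu_f}He^{-itu_f}=H-tv_f+t^2|f|^2/2$. Hence $\langle v_f\rangle=0$
and $\chi(v_f)=|f|^2$. For a wave, therefore,
\begin{equation}\label{v}
\E\langle v_f^2\rangle\le T+\tfrac12\sqrt{4\omega_0^2|Jf|^2+K_1\lambda_k}\ .
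\end{equation}

\medskip

It remains to bound $\chi(u_f)$. This is usually done by reflection positivity
or by convexity, neither of which is available here. We use instead the
argument of Schwartz and Soffer for magnets in a random field.\cite{SS}

Let $f$ be a wave and put $\zeta_j=(f_{j+1}-f_j)/\lambda_k$. By (\ref{wave}),
$|\zeta|^2=1/\lambda_k$, and the change $h\to h+t\zeta$ adds $-tu_f$ to $H$.
Thus $\chi(u_f)$ is the derivative of $\langle u_f\rangle$ with respect to $h$
in the direction $\zeta$. An integration by parts gives
\[
\E\,\chi(u_f)=\E\big[(\zeta\cdot\xi)\,\langle u_f\rangle\big]\ ,
\]
where the components of $\xi$ are the values of $-\rho'/\rho$ at the components
of $h$. They are independent, with mean zero and variance $I$, so
$\E(\zeta\cdot\xi)^2=I/\lambda_k$. The Schwarz inequality now yields the
infrared bound
\begin{equation}\label{IR}
\E\,\chi(u_f)\le\sqrt I\;\frac{s_f}{\lambda_k}\ .
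\end{equation}

Inserting (\ref{IR}) and $\Gamma(u_f)=1$ into (\ref{FB}), we find for every
wave
\begin{equation}\label{short}
\E\Var u_f\le T\sqrt I\,\frac{s_f}{\lambda_k}
+\frac12I^{1/4}\sqrt{\frac{s_f}{\lambda_k}}\ .
\end{equation}
The last term still has the $1/|k|$ singularity of Peierls. The field removes
it, through the separation into guiding-centre and cyclotron motion which
underlies Kohn's theorem.\cite{Kohn} If $f$ is polarized in the $xy$-plane and
$g=Jf$, then
\begin{equation}\label{split}
2\omega_0u_f=P_g-v_g\ .
\end{equation}
The velocity $v_g$ is controlled by (\ref{v}). The pseudo-momentum $P_g$ is
almost conserved at long wavelengths: (\ref{K1}) and (\ref{Gamma}) give
$\E\,\Gamma(P_g)\le K_1\lambda_k$. This factor $\lambda_k$ cancels the
denominator of (\ref{IR}).

In detail, (\ref{split}) implies $\chi(P_g)\le2+8\omega_0^2\chi(u_f)$. For
$0<|k|\le\omega_0$ we have $\lambda_k\le\omega_0^2$, and (\ref{FB}) gives
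\[
\E\Var P_g\le T\Big(2+8\omega_0^2\sqrt I\,\frac{s_f}{\lambda_k}\Big)
+\frac{\omega_0}2\sqrt{K_1\big(2+8\sqrt I\,s_f\big)}\ .
\]
Since $\Var u_f\le(\Var P_g+\langle v_g^2\rangle)/2\omega_0^2$, it follows that
\begin{equation}\label{long}
\E\Var u_f\le CT\,\frac{1+\sqrt I\,s_f}{\lambda_k}
+C\,\frac{1+I^{1/4}\sqrt{s_f}}{\omega_0}\ ,\qquad 0<|k|\le\omega_0\ .
\end{equation}

We now sum over the waves polarized in the $xy$-plane, using (\ref{long}) for
$|k|\le\omega_0$ and (\ref{short}) otherwise. There are at most $N\omega_0$
waves of the first kind. H\"older's inequality and (\ref{s}) give
\begin{align*}
\frac1N\sum_{|k|\le\omega_0}\sqrt{s_f}&\le C\omega_0^{3/4}\ ,\\
\frac1N\sum_{|k|>\omega_0}\sqrt{\frac{s_f}{\lambda_k}}
&\le C\Big(\frac1N\sum_{|k|>\omega_0}\lambda_k^{-2/3}\Big)^{3/4}
\le C\omega_0^{-1/4}\ ,\\
\frac1N\sum_{k\ne0}\frac{1+s_f}{\lambda_k}
&\le C\Big(\frac1N\sum_{k\ne0}\lambda_k^{-2}\Big)^{1/2}\le CN^{3/2}\ .
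\end{align*}
The sum of $\Var u_f$ over these waves is $\sum_j(\Var x_j+\Var y_j)$, and all
sites are equivalent after averaging. We have proved the following.

\smallskip\noindent
{\bf (A)} {\it For every potential {\rm(\ref{U})}, {\rm(\ref{hyp})} with random
stresses, every $\omega_0>0$ and every $N$,}
\begin{equation}\label{main}
u^2\equiv\E\,(\Var x_j+\Var y_j)\le
C\Big[(I/\omega_0)^{1/4}+T\sqrt I\,N^{3/2}\Big]\ .
\end{equation}
{\it In particular, the fluctuations in the ground state are bounded uniformly
in $N$.}

\smallskip
To express this as long-range order, introduce the correlation function
\begin{equation}\label{F}
F_j(G)=\E\,\big|\langle e^{iG\cdot(u_j-u_0)}\rangle\big|^2\ .
\end{equation}
Every real random variable $\theta$ satisfies
$|\langle e^{i\theta}\rangle|^2\ge1-\Var\theta$. Hence
\begin{equation}\label{order}
F_j(G)\ge1-4G^2u^2\qquad\mbox{for all $j$}
\end{equation}
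whenever $G$ lies in the $xy$-plane, which includes the direction of the chain.
Zero-point motion does not melt this solid, however light the atoms are. The
mean positions depend on the stresses, so the order is that of an amorphous
solid.

\medskip

We turn to periodic chains, with planar motion and no random stresses. Their
order is measured by the intensity of the Bragg peak at $G=2\pi/a$,
\begin{equation}\label{Bragg}
S=\frac1{N^2}\Big\langle\Big|\sum_je^{iGx_j}\Big|^2\Big\rangle
\ge|\langle e^{iGx_0}\rangle|^2\ge1-G^2\Var x_0\ .
\end{equation}
We shall use the Brascamp--Lieb inequality:\cite{BL} multiplying a Gaussian
measure by a log-concave function, and normalizing, does not increase the
variance of any linear function.

First let $U=\frac12K\sum_jb_j^2+W$ with $K>0$. Here $W$ is any finite convex
function on $X$ which is invariant under the shift $j\to j+1$ and under a
common rotation of all the $u_j$. Then $L$ commutes with ${\cal H}$. The ground
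state $\psi$ of ${\cal H}$, with energy $E_0$, is unique and positive. Hence
$L\psi=0$, and $\psi$ is an eigenfunction of $H$. We must show that no rotating
state lies lower. For the hydrogen atom the corresponding fact is due to Avron,
Herbst and Simon.\cite{AHS}

Let $\psi_0$ be the Gaussian ground state for $W=0$. As in Ref.~\cite{BL}, the
ratio $\psi/\psi_0$ is log-concave. Indeed, after conjugation by $\psi_0$ the
harmonic semigroup is a Gaussian convolution followed by a linear change of
variables. It preserves log-concavity by Pr\'ekopa's theorem, and so does
multiplication by $e^{-tW}$. The claim follows from the Trotter formula for
$e^{-t{\cal H}}\psi_0$ and the limit $t\to\infty$.

Put $\Omega_*=\min_{k\ne0}\Omega_k>\omega_0$, and let $\gamma$ be the Gaussian
probability measure on $X$ proportional to $e^{-\Omega_*|u|^2}du$. Then
$\psi^2du$ has a log-concave density with respect to $\gamma$. Caffarelli's
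theorem\cite{Caffarelli} states that in this situation the optimal transport
map $\Phi$ from $\gamma$ to $\psi^2du$ is 1-Lipschitz. This map is the unique
gradient of a convex function which carries the first measure to the second.
Both measures are invariant under the rotations, so by uniqueness $\Phi$
commutes with them.

We can therefore apply Milman's comparison of spectra by
contractions\cite{Milman} at each value $L=m$ separately. If $\eta\psi$ is a
smooth state of compact support with $L=m$, then $\eta\circ\Phi$ also has
$L=m$, and
\begin{align}
\big(\eta\psi,({\cal H}-E_0)\,\eta\psi\big)
&=\frac12\int|\nabla\eta|^2\psi^2du
\ge\frac12\int|\nabla(\eta\circ\Phi)|^2d\gamma\nonumber\\
&\ge\Omega_*|m|\int|\eta\circ\Phi|^2d\gamma=\Omega_*|m|\,\|\eta\psi\|^2\ .
\end{align}
The second inequality says that oscillators of frequency $\Omega_*$ need at
least $|m|$ quanta to carry the angular momentum $m$. By (\ref{larmor}) we get
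$H-E_0\ge(\Omega_*-\omega_0)|m|>0$ for $m\ne0$, while $H={\cal H}$ for $m=0$.
Applying the Brascamp--Lieb inequality to $\psi^2$ and $\psi_0^2$, we conclude:

\smallskip\noindent
{\bf (B)} {\it For isotropic convex anharmonicity of any strength, the ground
state of $H$ on $X$ is unique and is exactly that of the constrained
hamiltonian ${\cal H}$. It has $\langle x_j^2\rangle\le D(\omega_0)$ and
$S\ge1-G^2D(\omega_0)$ for all $N$.}

\smallskip
In ordinary units
$G^2D\simeq(2\pi\hbar/Mc_sa)\ln(8c_s/a\omega_0)$, where $c_s=a\sqrt{K/M}$ is
the harmonic sound velocity. A field which is exponentially small in
$Mc_sa/\hbar$ is thus enough to guarantee a Bragg peak.

\medskip

For the second class we give up isotropy, and let the anharmonicity be
longitudinal:
\begin{equation}\label{Ulong}
U=\frac12\sum_j\left[K(x_{j+1}-x_j)^2+K'(y_{j+1}-y_j)^2\right]+W(x)\ ,
\end{equation}
with $K,K'>0$ and $W$ invariant under the shift. We allow two kinds of $W$.
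Either it is finite, convex and bounded below, or $-W$ is a finite sum, with
positive coefficients, of cosines of linear functions of $x$. An example of the
second kind is the periodic bond energy $-\sigma\sum_j\cos G(x_{j+1}-x_j)$,
for any $\sigma>0$.

We pass to the Landau gauge and take the Fourier transform in $y$, with
conjugate variable $Y$. Then $H$ becomes the real Schr\"odinger operator
\begin{align*}
\frac12\sum_j\Big[&-\partial_{x_j}^2
-K'(\partial_{Y_{j+1}}-\partial_{Y_j})^2\\
&+(Y_j-2\omega_0x_j)^2+K(x_{j+1}-x_j)^2\Big]+W(x)\ .
\end{align*}
For $W=0$ its path integral is a centred Gaussian measure. Integrating out $Y$
leaves for $x$ the propagator
\begin{equation}
g_k(\nu)=\Big[\nu^2+K\lambda_k
+\frac{4\omega_0^2\nu^2}{\nu^2+K'\lambda_k}\Big]^{-1},\qquad
\nu\in2\pi T\,\mathbb Z\ .
\end{equation}
This decreases with $|\nu|$, so that
\begin{equation}\label{matsubara}
T\sum_\nu g_k(\nu)\le Tg_k(0)+\int\frac{d\nu}{2\pi}\,g_k(\nu)
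=\frac T{K\lambda_k}+\frac1{2\sqrt{\tilde\omega_0^2+K\lambda_k}}\ ,
\end{equation}
where $\tilde\omega_0=2\omega_0/(1+\sqrt{K'/K})$; the integral is done by
residues.

The anharmonicity multiplies the Gaussian measure by $\exp(-\int W\,d\tau)$,
which is a bounded limit of weights involving finitely many times. Such a
weight does not increase $\Var x_j$. For convex $W$ this is the Brascamp--Lieb
inequality. For the cosines we argue as Fr\"ohlich and Park do.\cite{FP} The
weight is a sum, with positive coefficients, of terms $e^{i\theta}$ with
$\theta$ linear in the path. For each term the Gaussian average satisfies
\[
\langle x_j^2e^{i\theta}\rangle_0
=\big(\langle x_j^2\rangle_0-\langle x_j\theta\rangle_0^2\big)
\langle e^{i\theta}\rangle_0
\le\langle x_j^2\rangle_0\,\langle e^{i\theta}\rangle_0\ .
\]
Summing (\ref{matsubara}) over $k$, with
$\sum_{k\ne0}\lambda_k^{-1}=(N^2-1)/12$, we obtain:

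\smallskip\noindent
{\bf (C)} {\it For the chains {\rm(\ref{Ulong})}, at all $N$ and $T$,}
\begin{equation}\label{resC}
\Var x_j\le D(\tilde\omega_0)+\frac{TN}{12K}\ .
\end{equation}

\medskip

We come now to the melting, and return to the general potential (\ref{U}),
(\ref{hyp}). The stresses may be random or zero, since (\ref{K1}) and (\ref{v})
hold in both cases. The arguments adapt those of Mermin\cite{Mermin} and of
Pitaevskii and Stringari.\cite{PS} For positive weights $\mu_k=\mu_{-k}$ put
\begin{equation}
R_j[\mu]=\frac1N\sum_{k\ne0}\frac{2(1-\cos kj)}{\mu_k}\ .
\end{equation}
Choose the real sequence $\varphi_l=N^{-1/2}\sum_{k\ne0}\hat\varphi_ke^{ikl}$
with $\hat\varphi_k$ proportional to $(e^{-ikj}-1)/\mu_k$, normalized by
$\varphi_j-\varphi_0=1$. It satisfies
$\sum_k\mu_k|\hat\varphi_k|^2=1/R_j[\mu]$. Let $e=G/|G|$, $f_l=\varphi_le$ and
$A=e^{iG\cdot(u_j-u_0)}$. Then
\[
[P_f,A]=[v_f,A]=|G|\,A\ .
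\]

At $T>0$ Bogoliubov's inequality for the unitary operator $A$ reads
$T|\langle[P_f,A]\rangle|^2\le\Gamma(P_f)$. We take $\mu_k=\lambda_k$ and use
(\ref{K1}) and (\ref{Gamma}), which gives
\begin{equation}\label{hot}
F_j(G)\le\frac{K_1}{TG^2R_j[\lambda]}\ ,\qquad
R_j[\lambda]=\frac{j(N-j)}N\ .
\end{equation}

At $T=0$ we use instead $|\langle[v_f,A]\rangle|^2\le4\langle v_f^2\rangle$.
The quadratic form $\varphi\mapsto\E\langle v_{\varphi e}^2\rangle$ is invariant
under the shift, hence diagonal in $k$. Its eigenvalues are bounded by
(\ref{v}), whose proof applies to any polarization. Therefore
\begin{equation}\label{cold}
F_j(G)\le\frac2{G^2R_j[\mu]}\ ,\qquad
\mu_k=\sqrt{4\omega_0^2|Je|^2+K_1\lambda_k}\ .
\end{equation}
If $\omega_0Je=0$, then $\mu_k\le C|k|$ and $R_j[\mu]\ge c\ln j$ for
$2\le j\le N/2$. We have thus shown:

\smallskip\noindent
{\bf (D)} {\it Let $G\ne0$ and $2\le j\le N/2$. At $T>0$, in any field,
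$F_j(G)\le2K_1/(TG^2j)$. At $T=0$ we have $F_j(G)\le C/(G^2\ln j)$ if the field
vanishes or if $G$ is parallel to it.}

\smallskip
Together, (A) and (D) show that the infinite chain with random stresses has
positional long-range order if and only if $T=0$ and $B\ne0$.

The order disappears continuously with the field. If $N\to\infty$ and then
$j\to\infty$, the bound (\ref{cold}) is at most $C/[G^2\ln(1/\omega_0)]$ for
small $\omega_0$. Also, the uncertainty relation
$\Var u_f\,\langle v_f^2\rangle\ge1/4$ and (\ref{v}) give
$\E\Var u_f\ge1/2\mu_k$ for each wave at $T=0$. Hence
$u^2\ge c\ln(1/\omega_0)$ for a long chain. The logarithm in (B) and (C) is
therefore the true order of magnitude whenever the potential also has the form
(\ref{U}), (\ref{hyp}).

A finite chain melts at a temperature which depends on its length. Take a chain
(\ref{Ulong}) which has this form and for which $G^2D(\tilde\omega_0)<1$ at
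$G=2\pi/a$. By (\ref{Bragg}), (\ref{resC}), (D) and the inequality
$S\le N^{-1}\sum_j\sqrt{F_j}$,
\begin{equation}
1-G^2D(\tilde\omega_0)-\frac{G^2TN}{12K}\ \le\ S\ \le\
\frac1N+\frac C{G\sqrt{TN}}\ .
\end{equation}
The Bragg peak is present for small $TN$ and absent for large $TN$. The melting
temperature is thus of order $1/N$. The size-independent value $0.017Mc_s^2$
found in Ref.~\cite{Apostol} by the self-consistent harmonic approximation does
not mark the loss of positional order in the unconstrained chain.

\medskip

The two-dimensional solid is simpler. Take a square lattice of $N$ atoms with
cyclic boundary conditions and a random stress on each bond. Let $V_j$ depend
on the bonds within a fixed distance of $j$, and let $b_j^2$ in (\ref{hyp})
mean the sum of the squares of the two bond differences starting at $j$. With
$\lambda_k=2(2-\cos k_1-\cos k_2)$, the proofs of
(\ref{energy})--(\ref{short}) and of the inequality in (\ref{hot}) are
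unchanged. Now $N^{-1}\sum_{k\ne0}\lambda_k^{-2/3}$ is bounded, so
(\ref{short}) can be summed over all the waves by H\"older's inequality.
Furthermore $N^{-1}\sum_{k\ne0}\lambda_k^{-2}\le CN$ and
$R_j[\lambda]\ge c\ln|j|$, where $|j|\ge2$ is the distance on the torus. This
gives:

\smallskip\noindent
{\bf (E)} {\it In two dimensions, with or without a field, every component of
the displacement satisfies}
\begin{equation}
\E\Var u_j\le C\big(I^{1/4}+T\sqrt{IN}\,\big)\ .
\end{equation}
{\it The ground state therefore has positional long-range order. At $T>0$ we
have $F_j(G)\le C/(TG^2\ln|j|)$.}

\medskip

For a rod or a slab cut from a cubic lattice, the waves are replaced by the
eigenvectors of the lattice Laplacian. The additional branches have $\lambda$
bounded away from zero and are covered by (\ref{short}), so (A) and (E) hold
with constants that depend on the thickness.

The results have three limitations. The bonds are permanent, so fracture is not
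described. The powers $1/4$ and $3/2$ in (\ref{main}) are probably not optimal,
as (C) suggests. Finally, for a strictly periodic chain outside the classes (B)
and (C) our result is conditional. The randomness enters only through
(\ref{IR}), so such a chain is ordered at $T=0$, $B\ne0$, provided that its
elastic compliances $\lambda_k\chi(u_f)$ stay bounded in mean square over the
waves, uniformly in $N$ as $T\to0$.

\end{document}
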